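\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}[prop]{Remark}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{ex}[prop]{Example}
\newtheorem{df}{Definition}[section]

\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{It\^o's formula beyond covariance measure structure:\\ admissible processes and optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study It\^o's formula for Gaussian processes whose variance has bounded variation, the stochastic integral being the divergence on its usual domain. If the covariance $R$ has finite planar $\rho$-variation, $\rho<2$, the formula holds for functions with $\max(2,2\rho-1)$ derivatives. It holds for all functions with three derivatives if and only if $\iint R\,dR$ exists. The exponents $2\rho-1$ (for $\rho>3/2$) and $3$ cannot be lowered. In particular the formula of Kruk, Russo and Tudor, which is the case $\rho=1$, extends without change exactly up to $\rho=3/2$, this value included.
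\end{abstract}

\section{Introduction}

Let $X$ be a centered Gaussian process with covariance $R$ and variance $\gamma(t)=R(t,t)$. The change of variables formula of the Malliavin calculus reads
\begin{equation}\label{ito}
f(X_t)=f(X_0)+\int_0^t f'(X_s)\,\delta X_s+\frac12\int_0^t f''(X_s)\,d\gamma(s).
\end{equation}
The last term is a Stieltjes integral, so we always assume that $\gamma$ has bounded variation. The stochastic integral has been understood in two ways.
\begin{description}
\item{$\bullet$} It may be the divergence, or Skorohod integral, that is, the adjoint of the Malliavin derivative. Then $f'(X)1_{[0,t]}$ must belong to $L^2(\Omega;\HH)$, where $\HH$ is the canonical Hilbert space of $X$.
\item{$\bullet$} It may be a weaker object, defined by duality against fewer test variables \cite{CN,KR,HJT,Be} or as a limit of Wick--Riemann sums \cite{NT,HJT,Liu}. The integrand then need not take values in $\HH$.
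\end{description}
This paper is about the first meaning.

Al\`os, Mazet and Nualart \cite{AMN} obtained (\ref{ito}) for Volterra processes, under conditions on the kernel. Kruk, Russo and Tudor \cite[Corollary 8.13]{KRT} dispensed with the kernel. They proved (\ref{ito}) for every $f\in C^2$ with $f''$ bounded when $X$ has a \emph{covariance measure}, which means that $R$ has finite planar $1$-variation. Covariances of finite planar $\rho$-variation were later treated with rough paths, for more general integrands but smoother coefficients. We refer to Cass and Lim \cite{CL1} and Song and Tindel \cite{ST} for $\rho<3/2$, where Young's inequality puts the paths of $X$ in $\HH$, and to \cite{CL2} for Volterra processes with $\rho<2$. For general covariances, Sottinen and Viitasaari \cite{SV} prove (\ref{ito}) taking as a hypothesis that the integrands, starting with all polynomials of $X$, belong to $L^2(\Omega;\HH)$.

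Our purpose is to decide for which processes this happens, and how smooth $f$ has to be. Since $\HH$ is an abstract completion, we view a process as an element of $L^2(\Omega;\HH)$ through its step approximations (Definition \ref{d-adm}); this agrees with \cite{KRT} when there is a covariance measure. We prove the following, see Theorems \ref{t-self}, \ref{t-rho} and \ref{t-sharp}.
\begin{description}
\item{$\bullet$} If $R$ has finite $\rho$-variation with $\rho\le 3/2$, then (\ref{ito}) holds for every $f\in C^2$ with $f''$ bounded. This statement is false for every $\rho>3/2$.
\item{$\bullet$} If $3/2<\rho<2$, then (\ref{ito}) holds when $f$ has $2\rho-1$ derivatives in a Gaussian Sobolev sense. No smaller number is enough.
\item{$\bullet$} For an arbitrary $R$, formula (\ref{ito}) holds for all $f$ with three derivatives if and only if it holds for $f(y)=y^2$, and if and only if the Stieltjes integral $\iint R\,dR$ exists. Here too no smaller number is enough.
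\end{description}
One could have hoped that the formula for $y^2$ implies the formula for every $f$ with bounded second derivative. The last point disproves this and gives the correct substitute.

The proofs combine classical tools: Young's deletion of points \cite{Yo}, the compensated sums of the sewing lemma \cite{Gu,FP}, the little Grothendieck inequality \cite{Pi} and the dyadic decomposition of Rademacher and Menshov. We apply them separately to each dyadic block of Wiener chaoses. To reach the critical exponents we interpolate linearly the pair formed by $1_{[0,t]}$ and its variance.

Two questions are left open.
\begin{description}
\item{$\bullet$} At the critical exponent, our sufficient condition asks a certain sequence to be summable, and our necessary condition asks it to be bounded (Remark \ref{r-gap}).
\item{$\bullet$} The exponents are optimal for classes of processes. We do not describe the individual processes for which two derivatives suffice.
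\end{description}

The paper is arranged as follows. Section 2 contains notation and two general lemmas. Section 3 introduces the conditions on the covariance, and Section 4 gives examples, among them those used for optimality. Section 5 describes the chaos expansion of a function of $X$. Section 6 contains the main estimates. In Section 7 we derive the It\^o formula and show that the exponents are sharp.

\section{Preliminaries}

Throughout, $(X_t)_{t\in[0,T]}$ is a measurable centered Gaussian process, continuous in $L^2(\Omega)$, with $X_0=0$, and \emph{its variance $\gamma$ has bounded variation}. After multiplying $X$ by a constant we suppose $\gamma\le1$. The $\sigma$-field is generated by $X$.

The space $\HH$ is the completion of the step functions for $\la 1_{[0,s]},1_{[0,t]}\ra=R(s,t)$. We write
\[
x_t=1_{[0,t]}\in\HH,\qquad x_{st}=x_t-x_s,\qquad \mu(]s,t]\times]u,v])=\la x_{st},x_{uv}\ra .
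\]
All Hilbert norms are denoted by $\|\cdot\|$. The mesh of a subdivision $\pi=(t_i)$ is $|\pi|$. The letters $M,N$ stand for \emph{dyadic} integers $1,2,4,\dots$, and $\lambda$ for one of the numbers $1,\frac12,\frac14,\dots$. Constants $C$ never depend on $M,N,\lambda$ or on the choice of time points.

Let $I_n$ be the multiple Wiener integral, $J_n$ the projection on the $n$th chaos, $D$ the derivative and $\delta$ its adjoint. We use the following facts, see \cite[Chapter 1]{Nu}. For $x,h,k\in\HH$ and polynomial random variables $F,G$,
\begin{gather}
DI_n(x^{\otimes n})=nI_{n-1}(x^{\otimes(n-1)})\,x,\qquad
\delta\big(I_n(x^{\otimes n})h\big)=I_{n+1}(x^{\otimes n}\otimes h),\label{m1}\\
E[\delta(Fh)\delta(Gk)]=E[FG]\la h,k\ra+E[\la DF,k\ra\la DG,h\ra].\label{m2}
\end{gather}
On $L^2(\Omega;\HH\otimes\HH)$ we let $\delta$ act on the first factor. If $U$ has only chaoses of order less than $m$, then
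\begin{equation}\label{m3}
\|\delta(U)\|\le\sqrt m\,\|U\|.
\end{equation}

\begin{df}\label{d-adm}
A square integrable process $Y$ is {\bf admissible} if, for every $t$, the step processes $\sum_iY_{t_i}x_{t_it_{i+1}}$ converge in $L^2(\Omega;\HH)$ when the mesh of the subdivision $(t_i)$ of $[0,t]$ tends to zero. The limit is denoted by $Y1_{[0,t]}$.

We say that {\bf the It\^o formula holds for $f$} if $f'(X)$ is admissible and, for every $t$, $f'(X)1_{[0,t]}\in Dom(\delta)$ and (\ref{ito}) is true with $\int_0^tf'(X_s)\delta X_s=\delta(f'(X)1_{[0,t]})$.
\end{df}

The first lemma is a form of the little Grothendieck inequality, see \cite{Pi}. We recall its standard proof.

\begin{lem}\label{l-gro}
For finite families $(F_i)$ and $(A_i)$ in two real Hilbert spaces,
\[
\Big\|\sum_iF_i\otimes A_i\Big\|\le3\,\max_i\|F_i\|\,\max_S\Big\|\sum_{i\in S}A_i\Big\|.
\]
\end{lem}
\pf Suppose $\max\|F_i\|=1$. Adding new, mutually orthogonal components to the $F_i$ increases the left side, so we may suppose $\|F_i\|=1$ for all $i$. Let $\varepsilon_i$ be the signs of centered Gaussian variables with covariance $\la F_i,F_j\ra$. Then $E\varepsilon_i\varepsilon_j=\frac2\pi\arcsin\la F_i,F_j\ra$. The Taylor coefficients of $\arcsin y-y$ are nonnegative, so Schur's product theorem gives
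\[
\sum_{i,j}\la F_i,F_j\ra\la A_i,A_j\ra\le\frac\pi2E\Big\|\sum_i\varepsilon_iA_i\Big\|^2\le2\pi\max_S\Big\|\sum_{i\in S}A_i\Big\|^2 .
\]
\qed

The second lemma is Young's argument, with many points deleted at a time. An {\bf $N$-family} consists of $N$ triples $s_i<u_i<t_i$ in $[0,T]$ with $t_i\le s_{i+1}$. For such a family we always write
\[
h_i=x_{s_iu_i},\qquad k_i=x_{u_it_i},\qquad w_i=\gamma(u_i)-\gamma(s_i).
\]
Given a Hilbert space valued function $(\Xi_{st})_{s<t}$, we denote by $\Xi(\pi)$ the sum of its values over the intervals of $\pi$, and we set $\partial_i\Xi=\Xi_{s_iu_i}+\Xi_{u_it_i}-\Xi_{s_it_i}$. We call $\phi$ a {\bf cost} for $\Xi$ if every $N$-family has a set $S$ of at least $N/2$ indices such that $\|\sum_{i\in S}\partial_i\Xi\|\le\phi(N)$.

\begin{lem}\label{l-sew}
Let $\phi$ be a cost for $\Xi$.
\begin{description}
\item[a)] Let $\pi\subset\pi'$ be subdivisions of $[0,t]$ and let $N_0$ be dyadic. There is $\pi''$ with $\pi\subset\pi''\subset\pi'$, $\#(\pi''\setminus\pi)\le2N_0-2$ and
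\[
\|\Xi(\pi')-\Xi(\pi'')\|\le4\sum_{N_0\le N\le\#(\pi'\setminus\pi)}\phi(N).
\]
\item[b)] If $\sum_N\phi(N)<\infty$ and $\omega(\eta):=\sup_{t-s\le\eta}\|\Xi_{st}\|\to0$ as $\eta\to0$, then $\Xi(\pi)$ converges as $|\pi|\to0$.
\end{description}
\end{lem}
\pf Start from $\pi'$. Suppose that $n\ge2N_0-1$ points outside $\pi$ remain, and take $N\geq N_0$ with $2N-1\le n\le4N-2$. The first, third, \dots, $(2N-1)$th of these points, with their current neighbours, form an $N$-family. Delete the points $u_i$, $i\in S$. The sum changes by at most $\phi(N)$, and $n$ decreases by at least $N/2$. Hence each $N$ is used at most four times, which proves a).

All the triples lie in intervals of $\pi$. With $N_0=1$ we therefore get
\[
\|\Xi(\pi')-\Xi(\pi)\|\le4\sum_N\min\big(\phi(N),3N\omega(|\pi|)\big).
\]
This tends to zero with $|\pi|$, and b) follows by taking common refinements. \qed

\section{Gaussian processes and self-integrable covariance}

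\begin{df}
The covariance $R$ is {\bf self-integrable} if $\iint R\,dR$ exists, in the sense that
\begin{equation}\label{RdR}
\sum_{i,j}R(t_i,t'_j)\,\mu(]t_i,t_{i+1}]\times]t'_j,t'_{j+1}])
\end{equation}
has a finite limit when the meshes of the subdivisions $(t_i)$ and $(t'_j)$ of $[0,T]$ tend to zero.
\end{df}

\begin{df}
The covariance $R$ has {\bf finite $\rho$-variation}, $\rho\ge1$, if the sums $\sum_{i,j}|\mu(]t_i,t_{i+1}]\times]t'_j,t'_{j+1}])|^\rho$ are bounded over all pairs of subdivisions.
\end{df}

Put $\Sigma(\pi)=\sum_ix_{t_i}\otimes x_{t_it_{i+1}}$. The sum (\ref{RdR}) equals $\la\Sigma(\pi),\Sigma(\pi')\ra$. Thus $R$ is self-integrable if and only if $\Sigma(\pi)$ converges in $\HH\otimes\HH$, that is,
\[
\epsilon(\eta):=\sup\{\|\Sigma(\pi)-\Sigma(\pi')\|:\ |\pi|,|\pi'|\le\eta\}\longrightarrow0\quad\text{as }\eta\to0.
\]
Two subdivisions of $[s,t]$ can be completed by the same points, so the sums then converge on every subinterval. Since $I_1$ is an isometry, \emph{$R$ is self-integrable if and only if $X$ is admissible}. In this case we set $A_{st}=\lim\sum_ix_{st_i}\otimes x_{t_it_{i+1}}$, along subdivisions of $[s,t]$. Clearly
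\begin{equation}\label{chen}
A_{st}=A_{su}+A_{ut}+x_{su}\otimes x_{ut},\qquad s<u<t.
\end{equation}

\begin{lem}\label{l-area}
Let $R$ be self-integrable. For every finite family of disjoint intervals $]s_i,t_i]$ of length at most $\eta$,
\begin{equation}\label{area}
\Big\|\sum_iA_{s_it_i}\Big\|\le\min(C,\epsilon(\eta)),\qquad\sum_{i,j}\la x_{s_it_i},x_{s_jt_j}\ra^2\le C,
\end{equation}
with $C$ independent of $\eta$. Moreover, for $h\in\HH$, $\sum_i\la x_{t_it_{i+1}},h\ra^2\to0$ as the mesh of $(t_i)$ tends to zero.
\end{lem}
\pf Complete the intervals to a subdivision of mesh at most $\eta$, and refine it inside them only. In the limit this gives the bound $\epsilon(\eta)$. Fix $\eta_0$ with $\epsilon(\eta_0)\le1$. By (\ref{chen}), $A$ is bounded. At most $T/\eta_0$ disjoint intervals are longer than $\eta_0$, so the first inequality follows.

Let $A^*$ be the transpose of $A$. Along subdivisions of $[s,t]$, the sums $\sum_ix_{t_it_{i+1}}^{\otimes2}$ converge to the symmetric tensor $Q=x_{st}^{\otimes2}-A_{st}-A_{st}^*$. So $\la Q,h\otimes h\ra$ is the limit of the quadratic sums of the continuous real function $\la x_\cdot,h\ra$. Any interval can be cut into $n$ pieces on which this function has equal increments. Hence every subdivision has refinements with arbitrarily small quadratic sum, and the limit is zero. This proves the last assertion, and $Q=0$. Finally
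\[
\sum_{i,j}\la x_{s_it_i},x_{s_jt_j}\ra^2=\Big\|\sum_ix_{s_it_i}^{\otimes2}\Big\|^2\le4\Big\|\sum_iA_{s_it_i}\Big\|^2 .
\]
\qed

\begin{rem}
Let $R$ have finite $\rho$-variation. For at most $N$ disjoint intervals $]s_i,t_i]$, H\"older's inequality gives $\sum_{i,j}|\la x_{s_it_i},x_{s_jt_j}\ra|\le CN^{2-2/\rho}$. Hence, for $F_i\in L^2(\Omega)$,
\begin{equation}\label{weak}
\Big\|\sum_iF_i\,x_{s_it_i}\Big\|\le CN^{1-1/\rho}\max_i\|F_i\|.
\end{equation}
By (\ref{area}), the same inequality holds with $\rho=2$ when $R$ is self-integrable.
\end{rem}

\begin{lem}\label{l-good}
Let $R$ have finite $\rho$-variation, $1\le\rho<2$, and put $P=N^{1/\rho}$. Every $N$-family has a set $S$ of at least $N/2$ indices such that
\begin{gather}
|w_j|\le\frac CN,\qquad\sum_{i=1}^N\Big(|\la x_{s_i},h_j\ra|^{11}+|\la x_{u_i},h_j\ra|^{11}\Big)\le CNP^{-11}\qquad(j\in S),\label{good1}\\
\sum_{i,j\in S}|\la h_i,h_j\ra\la k_i,k_j\ra|\le CP^{\rho-2}.\label{good2}
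\end{gather}
Moreover $R$ is self-integrable.
\end{lem}
\pf List the points $0,s_1,u_1,\dots,s_N,u_N$ as $r_0\le r_1\le\dots\le r_{2N}$, and put $\xi_j=(\sum_n|\la x_{r_n},h_j\ra|^{11})^{1/11}$. For dyadic $L\le2N$ let $B_{L,a}=]r_{aL},r_{(a+1)L}]$, $0\le a<2N/L$. The binary expansion of $n$ writes $]0,r_n]$ as a disjoint union of such intervals, at most one for each $L$. A given $B_{L,a}$ is used for at most $L$ values of $n$. Therefore
\[
\xi_j\le\sum_LL^{1/11}\Big(\sum_a|\mu(B_{L,a}\times]s_j,u_j])|^\rho\Big)^{1/\rho},
\]
and Minkowski's inequality gives $(\sum_j\xi_j^\rho)^{1/\rho}\le CN^{1/11}$. We also have $\sum_j|w_j|\le C$ and $\sum_j\|h_j\|^{2\rho}\le C$. Apply Chebyshev's inequality to these three sums, discarding at most $N/6$ indices each time. The remaining indices satisfy (\ref{good1}) and $\|h_j\|^2\le C/P$.

For $i,j\in S$ we then have $|\la h_i,h_j\ra|\le CP^{\rho-2}|\la h_i,h_j\ra|^{\rho-1}$, and (\ref{good2}) follows from H\"older's inequality. By (\ref{good2}), $CP^{\rho/2-1}$ is a cost for $\Xi_{st}=x_s\otimes x_{st}$, so Lemma \ref{l-sew} gives self-integrability. (This last fact is also a case of the planar Young theorem \cite{To}.) \qed

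\section{Some examples of processes with self-integrable covariance}

\subsection{$X$ has a covariance measure}

This is the case $\rho=1$. The variance automatically has bounded variation, because $\gamma(t)=\mu(]0,t]^2)$. A measurable $L^2$-continuous process $Y$ is an element of $L^2(\Omega;\HH)$ in the sense of \cite{KRT}, and its step approximation $Y^\pi$ satisfies
\[
E\|Y-Y^\pi\|^2\le|\mu|([0,T]^2)\sup_sE(Y_s-Y^\pi_s)^2\longrightarrow0.
\]
So Definition \ref{d-adm} gives the same integrand, and the same Skorohod integral, as \cite{KRT}.

\subsection{$X$ is a fractional or bifractional Brownian motion}\label{s-bi}

The fractional Brownian covariance of index $H$ has finite $\rho$-variation for $\rho=\max(1,\frac1{2H})$, see \cite{FV}. The bifractional covariance $2^{-K}((s^{2H}+t^{2H})^K-|t-s|^{2HK})$ is a multiple of the fractional covariance of index $HK$ plus the distribution function of a finite negative measure; this is the decomposition in \cite[Section 4.4]{KRT}. Hence it has finite $\rho$-variation for $\rho=\max(1,\frac1{2HK})$.

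\subsection{$X$ is a loop process}\label{s-loop}

Fix $\rho\in\,]\frac32,2]$ and a summable sequence $(\kappa_m)_{m\ge2}$ of positive numbers. Put
\[
\eta_m=2^{-m},\qquad n_m=\lceil\kappa_m2^{m\rho}\rceil,\qquad\text{so that}\quad\sum_mn_m\eta_m^\rho<\infty.
\]
Choose $T/2=T_2<T_3<\cdots$ increasing to $T$. Cut $[T_m,T_{m+1}]$ into $n_m$ intervals $\ell$, which form the $m$th generation, and write $\eta_\ell=\eta_m$. Take orthonormal vectors $e$, $(d_m)$, $(e_\ell)$ in a Hilbert space.

We define a continuous curve as follows. Let $x_t=(2t/T)e$ on $[0,T/2]$ and $x_T=e$. On an interval $\ell$ of generation $m$, let
\[
x_t=\sqrt{1-a_t^2-b_t^2}\;e+a_te_\ell+b_td_m,
\]
where $(a_t,b_t)$ runs at constant speed through the rectangle
\[
(0,0)\to(0,\eta_m)\to(\sqrt{\eta_m},\eta_m)\to(\sqrt{\eta_m},0)\to(0,0).
\]
If $W$ is an isonormal process, we call $X_t=W(x_t)$ a {\bf loop process of index $\rho$}. Its space $\HH$ is the closed span of the chosen vectors. Its variance is nondecreasing, and equal to $1$ on $[T/2,T]$.

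\begin{prop}\label{p-loop}
A loop process of index $\rho$ has continuous paths, and its covariance has finite $\rho$-variation and is self-integrable. This includes the case $\rho=2$.
\end{prop}
\pf By the Borel--Cantelli lemma, the variables $W(d_m)$ and $W(e_\ell)$ of generation $m$ are a.s. $O(m)$, uniformly in $\ell$. This gives continuity at $T$, the only point in question.

Write $x_t=e+x'_t+x''_t$, where $x''$ is the component in the span of the $e_\ell$. Both $x'$ and $x''$ vanish at the ends of each $\ell$. On $\ell$, the length of $x'$ is at most $C\eta_\ell$ and that of $x''$ is $2\sqrt{\eta_\ell}$. Decompose each curve into its restrictions to the intervals $\ell$ and to $[0,T/2]$, extended by zero. A given increment involves at most two of these pieces. So the sum of the $\rho$th powers of the norms of the increments of $x'$ along any subdivision is at most $C(1+\sum_\ell\eta_\ell^\rho)$. By the Cauchy--Schwarz inequality, $\la x'_s,x'_t\ra$ has finite $\rho$-variation. The pieces of $x''$ are also orthogonal, so the $\rho$-variation sums of $\la x''_s,x''_t\ra$ are at most $2^{\rho-1}\sum_\ell(2\sqrt{\eta_\ell})^{2\rho}$. Hence $R$ has finite $\rho$-variation.

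For self-integrability, put $\epsilon_m=\sum_{j\ge m}n_j\eta_j^2$, which tends to zero. Let $\pi$ be any subdivision of $[T_m,T]$, and let $\Delta_i$ denote increments along $\pi$. Since $x_{T_m}=x_T$,
\[
\Sigma(\pi)=\sum_i(x'_{t_i}+x''_{t_i})\otimes(\Delta_ix'+\Delta_ix'').
\]
Group the nonzero terms according to the interval $\ell$ whose interior contains $t_i$. Later loops are no larger than earlier ones, so within a group $\sum\|\Delta_ix'\|\le C\eta_\ell$ and $\sum\|\Delta_ix''\|\le C\sqrt{\eta_\ell}$. The sum of the group thus has the form
\[
Q_\ell+e_\ell\otimes v_\ell+v'_\ell\otimes e_\ell+v''_\ell\otimes e_{\ell^+},\qquad\|Q_\ell\|\le C\eta_\ell^2,\quad\|v_\ell\|+\|v'_\ell\|+\|v''_\ell\|\le C\eta_\ell.
\]
Here $Q_\ell$ collects the terms $x'_{t_i}\otimes\Delta_ix'$, and $\ell^+$ is the next interval whose interior meets $\pi$; the last term is absent if there is none. The map $\ell\mapsto\ell^+$ is injective, so orthogonality gives $\|\Sigma(\pi)\|\le C(\epsilon_m+\sqrt{\epsilon_m})$.

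On $[0,T_m]$ the curve has finite length and the sums converge. Adding the point $T_m$ to a subdivision of $[0,T]$ changes $\Sigma$ by a quantity which vanishes with the mesh. Letting $m\to\infty$ proves the Cauchy property. \qed

\section{Wiener analysis of a function of $X$}

\subsection{The spaces $\WW^r$}

Let $Z$ be a standard Gaussian variable and $p_v$ the centered Gaussian density of variance $v$. If $Eg(Z)^2<\infty$, the functions
\[
c_n(v)=(p_v*g)^{(n)}(0),\qquad0<v\le1,
\]
are smooth, and the heat equation gives $c_n'=\frac12c_{n+2}$. For $\|x\|^2=v$, the Hermite expansion of $g$ reads
\begin{equation}\label{chaos}
g(I_1(x))=\sum_{n\ge0}\frac{c_n(v)}{n!}I_n(x^{\otimes n}).
\end{equation}
For $r\ge0$, the Gaussian Sobolev norm of order $r$ of $g(\sqrt vZ)$ is given by
\[
\|g\|_{r,v}^2=\sum_{n\ge0}(1+n)^r\,\frac{c_n(v)^2v^n}{n!}.
\]

\begin{df}
We denote by $\WW^r_0$ the set of $g$ such that $\sup_{0<v\le1}v^{-r/2}\|g\|_{r,v}<\infty$. We denote by $\WW^r$ the set of sums of a polynomial and an element of $\WW^r_0$.
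\end{df}

These spaces decrease with $r$, and $y^k\in\WW^r_0$ for integers $k\ge r$. If $r\ge1$, an element $g$ of $\WW_0^r$ has a locally absolutely continuous version, which we always use. It satisfies $g(0)=0$, since $Eg(\sqrt vZ)^2\to0$ as $v\to 0$. The coefficients of $g'$ are the $c_{n+1}$, so $\|g'\|_{r-1,v}\le v^{-1/2}\|g\|_{r,v}$ and $g'\in\WW_0^{r-1}$.

\begin{lem}\label{l-hol}
Let $f\in C^k(\mathbb R)$, with $f^{(k)}$ H\"older continuous on $\mathbb R$ of order $\alpha\in\,]0,1]$. Then $f\in\WW^r$ for every $r<k+\alpha$. If $\alpha=1$, then $f\in\WW^{k+1}$.
\end{lem}
\pf Subtract the Taylor polynomial of degree $k$ at $0$, and put $f_v(y)=v^{-(k+\alpha)/2}f(\sqrt vy)$. We must bound $\|f_v\|_{r,1}$ uniformly in $v$. The derivatives of $f_v$ up to order $k$ are bounded by $C(1+|y|)^{k+1}$, and $f_v^{(k)}$ has the same H\"older constant as $f^{(k)}$. If $\alpha=1$, then $f_v^{(k+1)}$ is bounded uniformly in $v$, which settles this case.

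In general, let $(Z,Z')$ be a pair of standard variables, jointly Gaussian with correlation $e^{-1/M}$. Then
\[
\sum_n(1-e^{-n/M})\|J_nf_v^{(k)}(Z)\|^2=\tfrac12E\big(f_v^{(k)}(Z)-f_v^{(k)}(Z')\big)^2\le CM^{-\alpha}.
\]
Hence $\sum_{n\ge M}\|J_nf_v^{(k)}(Z)\|^2\le CM^{-\alpha}$. So $\|f_v^{(k)}\|_{\alpha',1}$ is bounded for every $\alpha'<\alpha$, and the result follows. \qed

\subsection{Dyadic blocks of chaoses}

Fix $g\in\WW_0^\sigma$, with $1\le\sigma\le2$, and fix $0<\beta\le\frac14$. The curve $z_t=(x_t,\gamma(t))$ lies in the convex set
\[
\mathcal K=\{(x,v)\in\HH\times[0,1]:\ \|x\|^2\le v\}.
\]
For dyadic $M$, integers $p,q\ge0$ and $z=(x,v)\in\mathcal K$ with $v>0$, we define
\[
\Psi_{pq}(z)=\sum_{\substack{M\le n+1<2M\\ n\ge p}}\frac{c_{n+2q}(v)}{(n-p)!}\,I_{n-p}(x^{\otimes(n-p)}).
\]
We put $\Psi_{pq}(0)=0$. The dependence on $M$ is not written. By (\ref{chaos}), $\Psi_{00}(z_t)$ is the projection of $g(X_t)$ on the chaoses of order $n$ with $M\le n+1<2M$. By (\ref{m1}),
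\begin{equation}\label{Dpsi}
D\Psi_{pq}(z)=\Psi_{p+1,q}(z)\,x.
\end{equation}

\begin{lem}\label{l-size}
There are numbers $a_M\ge0$ with $\sum_Ma_M^2<\infty$ such that, for $p+2q\le3$ and $v>0$,
\begin{equation}\label{size}
\|\Psi_{pq}(x,v)\|\le Ca_M\,v^{-\beta}\,(v/M)^{(\sigma-p-2q)/2}.
\end{equation}
\end{lem}
\pf Put $E_M(v)^2=\sum_{n\ge M-1}c_n(v)^2v^n/n!$. Since $\|x\|^2\le v$,
\[
\|\Psi_{pq}(x,v)\|^2\le\sum_{\substack{M\le n+1<2M\\ n\ge p}}\frac{c_{n+2q}(v)^2v^{n-p}}{(n-p)!}\le C(M/v)^{p+2q}E_M(v)^2.
\]
Now $E_M(v)$ is the distance in $L^2(p_v(y)dy)$ from $g$ to the polynomials of degree less than $M-1$. If $\lambda/2<v\le\lambda$, then $p_v\le\sqrt2\,p_\lambda$, and so $E_M(v)^2\le\sqrt2E_M(\lambda)^2$. Thus (\ref{size}) holds with
\[
a_M^2=\sum_\lambda\lambda^{2\beta-\sigma}M^\sigma E_M(\lambda)^2.
\]
Finally $\sum_MM^\sigma E_M(\lambda)^2\le C\|g\|_{\sigma,\lambda}^2\le C\lambda^\sigma$, so $\sum_Ma_M^2\le C\sum_\lambda\lambda^{2\beta}<\infty$. \qed

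\begin{lem}\label{l-inc}
Let $z^0,z^1\in\mathcal K\setminus\{0\}$, $z^1-z^0=(h,w)$ and $z^\theta=(1-\theta)z^0+\theta z^1$. Then
\begin{equation}\label{inc}
\Psi_{p0}(z^1)-\Psi_{p0}(z^0)=\int_0^1\Big[\delta\big(\Psi_{p+1,0}(z^\theta)h\big)+\frac w2\Psi_{p1}(z^\theta)\Big]d\theta.
\end{equation}
For $p=0$ this holds for all $z^0,z^1\in\mathcal K$.
\end{lem}
\pf Differentiate the finite sum $\Psi_{p0}(z^\theta)$, using (\ref{m1}) and $c_n'=\frac12c_{n+2}$. For $p=0$, (\ref{size}) and (\ref{m3}) show that, for fixed $M$, $\|\Psi_{00}\|=O(v^{1/4})$ and the integrand is $O(v^{-3/4})$. So the identity extends to segments ending at the origin. \qed

\section{Admissible integrands}

We keep the notation of Section 5 and put
\[
\Xi_{st}=\Psi_{00}(z_s)\,x_{st}.
\]
The step approximation of $g(X)$ along $\pi$ is the orthogonal sum over $M$ of the $\Xi(\pi)$. By dominated convergence, $g(X)$ is admissible as soon as, for every $M$ and $t$,
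\begin{equation}\label{goal}
\Xi(\pi)\text{ converges as }|\pi|\to0,\qquad\text{and}\qquad\sup_\pi\|\Xi(\pi)\|\le Ca_M,
\end{equation}
where $\pi$ runs over the subdivisions of $[0,t]$. Note that $\Xi_{0t}=0$.

Given an $N$-family, we write $z_i^\theta=(x_i^\theta,v_i^\theta)=(1-\theta)z_{s_i}+\theta z_{u_i}$. Then
\begin{equation}\label{def}
\partial_i\Xi=\big(\Psi_{00}(z_i^1)-\Psi_{00}(z_i^0)\big)k_i.
\end{equation}

\subsection{The case of a self-integrable covariance}

\begin{prop}\label{p-self}
If $R$ is self-integrable and $g\in\WW^2$, then $g(X)$ is admissible.
\end{prop}
\pf Affine functions of $X$ are admissible, so we may suppose $g\in\WW^2_0$. We take $\sigma=2$ and $\beta=\frac14$, and prove (\ref{goal}).

\smallskip
i) \emph{A cost for small $N$.} By (\ref{size}), $\|\Psi_{00}\|\le Ca_M/M$. By (\ref{def}) and (\ref{weak}) with $\rho=2$, $\Xi$ has the cost
\[
\phi_0(N)=Ca_M(N/M^2)^{1/2}.
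\]

ii) \emph{Compensation.} Put $\widetilde\Xi_{st}=\Xi_{st}+\delta(\Psi_{10}(z_s)A_{st})$. Since $\|\Psi_{10}\|\le Ca_MM^{-1/2}$, inequality (\ref{m3}) and Lemmas \ref{l-gro} and \ref{l-area} give
\begin{equation}\label{comp}
\|\widetilde\Xi(\pi)-\Xi(\pi)\|\le Ca_M\min(1,\epsilon(|\pi|)).
\end{equation}
Set
\[
G_i^\theta=\Psi_{10}(z_i^\theta)-\Psi_{10}(z_i^0),\qquad F_i=\frac{w_i}2\int_0^1\Psi_{01}(z_i^\theta)\,d\theta.
\]
From (\ref{chen}), (\ref{def}) and (\ref{inc}) we obtain
\begin{equation}\label{def2}
\partial_i\widetilde\Xi=\int_0^1\delta\big(G_i^\theta\,h_i\otimes k_i\big)d\theta+\delta\big(G_i^1A_{u_it_i}\big)+F_ik_i.
\end{equation}

iii) \emph{A cost for large $N$.} Put $\tau=MN^{-1/2}$. We have $\sum\|h_i\|^4\le C$ by (\ref{area}), and $\sum|w_i|\le C$. Hence there is a set $S$ of at least $N/2$ indices on which
\[
\|h_i\|^2\le CN^{-1/2}=C\tau/M,\qquad|w_i|\le C/N\le C\tau/M.
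\]
Since $\la x_i^\theta,h_i\ra=\frac12w_i+(\theta-\frac12)\|h_i\|^2$, we also have $|\la x_i^\theta,h_i\ra|\le C\tau/M$ on $S$. We claim that
\begin{equation}\label{G}
\|G_i^\theta\|\le Ca_MM^{-1/2}\tau^{1/4},\qquad i\in S,\quad 0\le\theta\le1.
\end{equation}
If $\min(v_i^0,v_i^1)\le\tau$, then $v_i^\theta\le C\tau$ on the whole segment. In that case (\ref{G}) follows from $\|\Psi_{10}(x,v)\|\le Ca_MM^{-1/2}v^{1/4}$. Otherwise $v_i^\theta\ge\tau$ on the whole segment, and we use (\ref{inc}) with $p=1$. By (\ref{m2}), (\ref{Dpsi}) and (\ref{size}), the norm of the integrand is at most
\begin{multline*}
\|\Psi_{20}\|\,\|h_i\|+\|\Psi_{30}\|\,|\la x_i^\theta,h_i\ra|+\|\Psi_{11}\|\,|w_i|\\
\le Ca_M\Big(\tau^{-1/4}(\tau/M)^{1/2}+M^{1/2}\tau^{-3/4}\,\tau/M\Big).
\end{multline*}
This proves (\ref{G}).

By (\ref{chen}) and (\ref{area}), the sums of the $h_i\otimes k_i$, and those of the $A_{u_it_i}$, over arbitrary sets of indices are bounded. So (\ref{m3}), Lemma \ref{l-gro} and (\ref{G}) bound the sum over $S$ of the first two terms of (\ref{def2}) by $Ca_M\tau^{1/4}$. For the third term, $\|\Psi_{01}\|\le Ca_Mv^{-1/4}$ gives $\|F_i\|\le Ca_M|w_i|^{3/4}$. By (\ref{weak}),
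\[
\Big\|\sum_{i\in S}F_ik_i\Big\|\le Ca_MN^{1/2}N^{-3/4}\le Ca_M\tau^{1/4}.
\]
Thus $\widetilde\Xi$ has the cost
\[
\phi_1(N)=Ca_M(M^2/N)^{1/8}.
\]

iv) \emph{Conclusion.} By Lemma \ref{l-sew} b), $\widetilde\Xi(\pi)$ converges, and by (\ref{comp}) so does $\Xi(\pi)$. Now let $\pi$ be any subdivision of $[0,t]$. Apply Lemma \ref{l-sew} a) to $\widetilde\Xi$ and $\{0,t\}\subset\pi$, with $N_0=M^2$. It yields $\pi''$ with fewer than $2M^2$ interior points and
\[
\|\widetilde\Xi(\pi)-\widetilde\Xi(\pi'')\|\le4\sum_{N\ge M^2}\phi_1(N)\le Ca_M.
\]
Applied to $\Xi$ and $\{0,t\}\subset\pi''$, with $N_0=1$, it yields
\[
\|\Xi(\pi'')\|\le4\sum_{N\le2M^2}\phi_0(N)\le Ca_M.
\]
Together with (\ref{comp}) for $\pi$ and $\pi''$, this proves (\ref{goal}). \qed

\subsection{The case of a covariance with finite $\rho$-variation}

\begin{prop}\label{p-rho}
If $R$ has finite $\rho$-variation, $\frac32\le\rho<2$, and $g\in\WW^{2\rho-2}$, then $g(X)$ is admissible.
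\end{prop}
\pf By Lemma \ref{l-good}, affine functions of $X$ are admissible. So we may suppose $g\in\WW_0^\sigma$ with $\sigma=2\rho-2$. We take $\beta=\frac1{100}$. By Lemma \ref{l-sew}, (\ref{goal}) will follow if $\Xi$ has a cost with $\sum_N\phi(N)\le Ca_M$.

Given an $N$-family, take $S$ and $P=N^{1/\rho}$ from Lemma \ref{l-good}. We split $S$ according to the size of the variance:
\[
S_\lambda=\{i\in S:\ \lambda/2<\max(v_i^0,v_i^1)\le\lambda\},\qquad V_\lambda=\Big\|\sum_{i\in S_\lambda}\partial_i\Xi\Big\|.
\]
Indices with $v_i^0=v_i^1=0$ contribute nothing. Put
\[
\bar a=a_M\lambda^{-\beta},\qquad L=M/\lambda,\qquad y=L/P,\qquad\chi(\theta)=(\theta(1-\theta))^{-3/4}.
\]
For $i\in S_\lambda$ we have $\lambda\theta(1-\theta)/2\le v_i^\theta\le\lambda$. If $p+2q\le2$, the exponent of $v$ in (\ref{size}) is at least $-3/4$. Therefore
\begin{equation}\label{size2}
\|\Psi_{pq}(z_i^\theta)\|\le C\chi(\theta)\,\bar a\,L^{1-\rho+(p+2q)/2},\qquad p+2q\le2,\quad0<\theta<1.
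\end{equation}

i) \emph{A bound for large $y$.} For $p=q=0$ the exponent of $v$ is positive. So (\ref{size2}) holds without $\chi$, end points included. By (\ref{def}) and (\ref{weak}), and since $N^{1-1/\rho}=P^{\rho-1}$,
\begin{equation}\label{coarse}
V_\lambda\le C\bar a\,y^{1-\rho}.
\end{equation}

ii) \emph{A bound for small $y$.} We insert (\ref{inc}) into (\ref{def}) and fix $\theta$. By (\ref{weak}), (\ref{good1}) and (\ref{size2}),
\begin{equation}\label{f1}
\Big\|\sum_{i\in S_\lambda}w_i\Psi_{01}(z_i^\theta)k_i\Big\|\le C\chi\bar a\,L^{2-\rho}N^{-1}P^{\rho-1}=C\chi\bar a\,L^{1-\rho}y.
\end{equation}
Put $b_{ij}=\la x_i^\theta,h_j\ra$. In the rest of this step all sums are over $S_\lambda$. By (\ref{m2}), (\ref{Dpsi}) and (\ref{size2}),
\begin{multline}\label{f2}
\Big\|\sum_i\delta\big(\Psi_{10}(z_i^\theta)h_i\big)k_i\Big\|^2\\
\le C\chi^2\bar a^2\Big(L^{3-2\rho}\sum_{i,j}|\la h_i,h_j\ra\la k_i,k_j\ra|+L^{4-2\rho}\sum_{i,j}|b_{ij}b_{ji}\la k_i,k_j\ra|\Big).
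\end{multline}
By (\ref{good2}), the first term in the bracket is at most $CL^{1-\rho}y^{2-\rho}$.

For the second term we estimate two moments of $(b_{ij})$. We have $\|x_i^\theta\|\le\sqrt\lambda$. So (\ref{weak}), applied with the signs of the $b_{ij}$ as coefficients, gives $\sum_j|b_{ij}|\le C\sqrt\lambda\,N/P$. With (\ref{good1}) and convexity we get
\[
N^{-2}\sum_{i,j}|b_{ij}|\le C\lambda^{1/2}P^{-1},\qquad N^{-2}\sum_{i,j}|b_{ij}|^{11}\le CP^{-11}.
\]
By the Cauchy--Schwarz inequality, $N^{-2}\sum|b_{ij}|^6\le C\lambda^{1/4}P^{-6}$. The conjugate exponent $\rho'$ of $\rho$ is at most $3$. Hence H\"older's inequality gives
\begin{align*}
\sum_{i,j}|b_{ij}b_{ji}\la k_i,k_j\ra|&\le C\Big(\sum_{i,j}|b_{ij}|^{2\rho'}\Big)^{1/\rho'}\\
&\le CN^{2/\rho'}\Big(N^{-2}\sum_{i,j}|b_{ij}|^6\Big)^{1/3}\le C\lambda^{1/12}P^{2\rho-4}.
\end{align*}
So the second term in the bracket of (\ref{f2}) is at most $C\lambda^{1/12}y^{4-2\rho}$.

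Now $L^{1-\rho}\le\lambda^{1/2}$, and $\chi$ is integrable. Integrating (\ref{f1}) and the square root of (\ref{f2}) in $\theta$, we obtain
\begin{equation}\label{fine}
V_\lambda\le C\bar a\,\lambda^{1/24}\max(y^{1-\rho/2},y).
\end{equation}

iii) \emph{Summation.} Let $\phi_\lambda(N)$ be the right side of (\ref{fine}) if $y\le\lambda^{-1/48}$, and that of (\ref{coarse}) otherwise. Then $\phi=\sum_\lambda\phi_\lambda$ is a cost for $\Xi$. For fixed $M$ and $\lambda$, the values of $y$ form a geometric sequence in $N$. Since $\frac32\le\rho<2$,
\[
\sum_N\phi_\lambda(N)\le C\bar a\big(\lambda^{1/48}+\lambda^{(\rho-1)/48}\big)\le Ca_M\lambda^{1/96-1/100}.
\]
Summing over $\lambda$ gives $\sum_N\phi(N)\le Ca_M$. \qed

\section{It\^o formula and its optimality}

We recall that $\gamma$ has bounded variation. The smoothness conditions in the next two statements are related to the spaces $\WW^r$ by Lemma \ref{l-hol}.

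\begin{thm}\label{t-self}
The following are equivalent.
\begin{description}
\item[a)] The covariance $R$ is self-integrable.
\item[b)] The It\^o formula holds for $f(y)=y^2$.
\item[c)] The It\^o formula holds for every $f\in\WW^3$, in particular for every $f\in C^2(\mathbb R)$ with $f''$ Lipschitz.
\end{description}
\end{thm}

\begin{thm}\label{t-rho}
Let $R$ have finite $\rho$-variation, $1\le\rho<2$. Then the It\^o formula holds for every $f\in\WW^{\max(2,2\rho-1)}$. In particular it holds in the following cases.
\begin{description}
\item[a)] $\rho\le\frac32$ and $f'$ is Lipschitz, for instance $f\in C^2(\mathbb R)$ with $f''$ bounded.
\item[b)] $\frac32<\rho<2$ and $f''$ is H\"older continuous of some order $\alpha>2\rho-3$.
\end{description}
\end{thm}

It remains to pass from admissibility to the formula. This step follows a known pattern, compare \cite{SV,Be}. We give the proof because $f''$ need not be continuous.

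\begin{lem}\label{l-ito}
Let $R$ be self-integrable and $f\in\WW^2$. If $f'(X)$ is admissible, then the It\^o formula holds for $f$.
\end{lem}
\pf The formula is clear for affine $f$, so let $f\in\WW^2_0$, with coefficients $c_n$. By Banach's indicatrix formula, the image of $|d\gamma|$ under $\gamma$ is absolutely continuous. So $\{\gamma=0\}$ is $|d\gamma|$-null. Off this set $f''(X_s)$ is bounded in $L^2(\Omega)$, because $f''\in\WW^0_0$. Hence
\[
G=f(X_t)-\frac12\int_0^tf''(X_s)\,d\gamma(s)
\]
belongs to $L^2(\Omega)$. Put $U=f'(X)1_{[0,t]}$. It suffices to prove $E[GF]=E\la U,DF\ra$ for $F=I_n(h^{\otimes n})$, $n\ge0$, $\|h\|=1$, since these variables span a dense subspace of $\mathbb D^{1,2}$.

Put $y_s=\la x_s,h\ra$ and $\zeta_s=(y_s,\gamma(s))$. On the convex set $\{y^2\le v\le1\}$ define $\Theta(y,v)=c_n(v)y^n$. We give $\Theta$ and its derivatives the value $0$ at the origin. By (\ref{chaos}),
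\begin{gather*}
E[f(X_s)F]=\Theta(\zeta_s),\qquad E\la f'(X_s)x_{su},DF\ra=\partial_y\Theta(\zeta_s)(y_u-y_s),\\
E[f''(X_s)F]=2\,\partial_v\Theta(\zeta_s)\quad\text{if }\gamma(s)>0.
\end{gather*}
Since $|c_m(v)|\le C_mv^{1-m/2}$, we have, with constants depending on $n$,
\[
|\Theta|\le Cv,\quad|\partial_y\Theta|\le C\sqrt v,\quad|\partial_y^2\Theta|+|\partial_v\Theta|\le C,\quad|\partial_v\partial_y\Theta|\le Cv^{-1/2}.
\]
Take a subdivision $(t_i)$ of $[0,t]$, with increments $\Delta_i$. Along the segment $\zeta_i^\theta$ from $\zeta_{t_i}$ to $\zeta_{t_{i+1}}$, the function $\partial_y\Theta$ varies by at most $C(|\Delta_iy|+|\Delta_i\gamma|^{1/2})$. Therefore
\begin{align*}
\Theta(\zeta_t)={}&\sum_i\partial_y\Theta(\zeta_{t_i})\Delta_iy+\sum_i\Delta_i\gamma\int_0^1\partial_v\Theta(\zeta_i^\theta)\,d\theta\\
&+O\Big(\sum_i|\Delta_iy|^2+\sum_i|\Delta_iy|\,|\Delta_i\gamma|^{1/2}\Big).
\end{align*}
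Let the mesh tend to zero. The error vanishes by Lemma \ref{l-area} and the Cauchy--Schwarz inequality. The first sum tends to $E\la U,DF\ra$. The second tends to $\int_0^t\partial_v\Theta(\zeta_s)d\gamma(s)$ by dominated convergence, since $\partial_v\Theta$ is continuous away from the origin. This is the required identity. \qed

\noindent{\bf Proof} of Theorem \ref{t-self}: Clearly c) implies b). If b) holds, then $X$ is admissible, which is a). If a) holds and $f\in\WW^3$, then $f'\in\WW^2$, and Proposition \ref{p-self} and Lemma \ref{l-ito} give c). \qed

\noindent{\bf Proof} of Theorem \ref{t-rho}: Finite $\rho$-variation implies finite variation of every larger order, so we may suppose $\rho\ge\frac32$. Then $f'\in\WW^{2\rho-2}$, and we apply Lemma \ref{l-good}, Proposition \ref{p-rho} and Lemma \ref{l-ito}. \qed

We now show that the exponents cannot be lowered. By Proposition \ref{p-loop}, a loop process of index $\rho<2$ satisfies the hypothesis of Theorem \ref{t-rho}. A loop process of index $2$ satisfies the conditions of Theorem \ref{t-self}.

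\begin{thm}\label{t-sharp}
Let $\frac32<\rho\le2$. For $f\in\WW^2$ put
\[
B_m(f)=2^{m(2\rho-2)}\sum_{2^m\le n<2^{m+1}}\|J_nf'(Z)\|^2.
\]
\begin{description}
\item[a)] Let $X$ be the loop process of index $\rho$ with weights $(\kappa_m)$. If $f'(X)$ is admissible, then $\sum_m\kappa_m^2B_m(f)<\infty$.
\item[b)] If the It\^o formula holds for $f$ and every loop process of index $\rho$, then $\sup_mB_m(f)<\infty$.
\item[c)] Let $X$ be the loop process of index $\rho$ with $\kappa_m=m^{-2}$. For every $0<\alpha<2\rho-3$ there is $f\in C^2(\mathbb R)$, with $f''$ bounded and H\"older continuous of order $\alpha$, such that $f'(X)$ is not admissible.
\end{description}
\end{thm}
\pf a) Put $g=f'$, $Z=W(e)$ and $U=g(X)1_{[0,T]}$. The function $\la x_t,d_m\ra$ is continuous, has bounded variation, and vanishes outside $[T_m,T_{m+1}]$. On that interval $\gamma=1$, so $g(X)$ is $L^2$-continuous there by (\ref{chaos}). Hence
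\begin{equation}\label{coord}
\la U,d_m\ra=\int_0^Tg(X_t)\,d\la x_t,d_m\ra.
\end{equation}
For a unit vector $x$ we have $E[g(W(x))\,|\,Z]=\sum_n\la x,e\ra^nJ_ng(Z)$. After conditioning, the $n_m$ loops of generation $m$ therefore all give the same contribution:
\[
E[\la U,d_m\ra\,|\,Z]=n_m\sum_nJ_ng(Z)\int_0^{\eta_m}\Big[(1-b^2)^{n/2}-(1-\eta_m-b^2)^{n/2}\Big]db.
\]
For $2^m\le n<2^{m+1}$, the bracket is at least $1-\eta_m-e^{-1/2}\ge\frac18$. Also $n_m\eta_m\ge\kappa_m2^{m(\rho-1)}$. By Bessel's and Jensen's inequalities,
\[
E\|U\|^2\ge\sum_mE\la U,d_m\ra^2\ge\frac1{64}\sum_m\kappa_m^2B_m(f).
\]

b) Suppose that $B_{m_j}(f)\ge4^j$ along an increasing sequence $(m_j)$. Take $\kappa_{m_j}=2^{-j}$, and $\kappa_m=2^{-m}$ for the other $m$. This contradicts a).

c) Choose $\sigma$ with $1+\alpha<\sigma<2\rho-2$. Let $\mathcal B$ be the Banach space of functions $g$ such that $g$ and $g'$ are bounded and $g'$ is $\alpha$-H\"older. Suppose that $g(X)$ is admissible for every $g\in\mathcal B$. Then a) gives $\|g\|_{\sigma,1}<\infty$ on $\mathcal B$, and the closed graph theorem gives $\|g\|_{\sigma,1}\le C\|g\|_{\mathcal B}$. Apply this to $\cos(\xi y)$ and $\sin(\xi y)$, $\xi\ge1$. With Jensen's inequality we get
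\[
\xi^{2\sigma}\le\sum_n(1+n)^\sigma e^{-\xi^2}\frac{\xi^{2n}}{n!}=\|\cos(\xi\,\cdot)\|_{\sigma,1}^2+\|\sin(\xi\,\cdot)\|_{\sigma,1}^2\le C\xi^{2+2\alpha},
\]
which is false for large $\xi$. So $g(X)$ is not admissible for some $g\in\mathcal B$, and we take for $f$ a primitive of $g$. \qed

\begin{cor}
\begin{description}
\item[i)] Let $\rho\ge1$. The It\^o formula holds for every $f\in C^2(\mathbb R)$ with $f''$ bounded, and every $X$ whose covariance has finite $\rho$-variation, if and only if $\rho\le\frac32$.
\item[ii)] The exponent $3$ in Theorem \ref{t-self}, and the exponent $2\rho-1$ in Theorem \ref{t-rho} for $\rho>\frac32$, cannot be replaced by smaller ones. This remains so for continuous processes with nondecreasing variance.
\end{description}
\end{cor}
\pf Combine Theorem \ref{t-rho} a), Theorem \ref{t-sharp} c), Proposition \ref{p-loop} and Lemma \ref{l-hol}. \qed

\begin{rem}
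The failure in Theorem \ref{t-sharp} c) does not come from our use of step approximations. The proof shows that no element $U$ of $L^2(\Omega;\HH)$ satisfies (\ref{coord}) for all $m$, and the right side of (\ref{coord}) is an ordinary Stieltjes integral. For such $f$ and $X$, the stochastic integral in (\ref{ito}) can only have one of the weaker meanings recalled in the introduction.
\end{rem}

\begin{rem}\label{r-gap}
If $f\in\WW^{2\rho-1}$, then the sequence $B_m(f)$ is summable, whereas Theorem \ref{t-sharp} b) only forces it to be bounded. In particular, for $\frac32<\rho<2$ we do not decide the case where $f''$ is H\"older continuous of order exactly $2\rho-3$.
\end{rem}

\begin{ex}\normalfont
We return to the processes of Section 4.
\begin{description}
\item[a)] \emph{Covariance measure.} Theorem \ref{t-rho} with $\rho=1$ contains \cite[Corollary 8.13]{KRT}. Neither continuity of the paths nor full support of the law is used.
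\item[b)] \emph{Bifractional Brownian motion.} By Section \ref{s-bi}, the formula
\[
f(X_t)=f(0)+\int_0^tf'(X_s)\,\delta X_s+HK\int_0^tf''(X_s)s^{2HK-1}ds,
\]
obtained in \cite{KRT} for $HK\ge\frac12$, holds for the same functions when $HK\ge\frac13$. For $\frac14<HK<\frac13$ it holds when $f''$ is H\"older continuous of order greater than $\frac1{HK}-3$. A particular process can do better than its class: for the fractional Brownian motion, two derivatives suffice for every $H>\frac14$, see \cite{AMN}.
\item[c)] \emph{The loop process of index $2$ with $\kappa_m=m^{-2}$.} The It\^o formula holds whenever $f''$ is Lipschitz. For each $\alpha<1$ it fails for some $f$ with bounded $\alpha$-H\"older second derivative. By Theorem \ref{t-rho}, the covariance has infinite $\rho$-variation for every $\rho<2$. So Theorem \ref{t-self} covers processes outside all the classes of Theorem \ref{t-rho}.
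\end{description}
\end{ex}

\begin{thebibliography}{99}

\bibitem{AMN} E. Al\`os, O. Mazet and D. Nualart (2001): Stochastic calculus with respect to Gaussian processes. \emph{Ann. Probab.} 29, 766--801.

\bibitem{Be} C. Bender (2020): It\^o's formula for Gaussian processes with stochastic discontinuities. \emph{Ann. Probab.} 48, 458--492.

\bibitem{CL1} T. Cass and N. Lim (2019): A Stratonovich--Skorohod integral formula for Gaussian rough paths. \emph{Ann. Probab.} 47, 1--60.

\bibitem{CL2} T. Cass and N. Lim (2018): A Stratonovich--Skorohod integral formula for Volterra Gaussian rough paths. arXiv:1806.02219.

\bibitem{CN} P. Cheridito and D. Nualart (2005): Stochastic integral of divergence type with respect to fractional Brownian motion with Hurst parameter $H\in(0,\frac12)$. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 41, 1049--1081.

\bibitem{FP} D. Feyel and A. de La Pradelle (2006): Curvilinear integrals along enriched paths. \emph{Electron. J. Probab.} 11, 860--892.

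\bibitem{FV} P. Friz and N. Victoir (2010): Differential equations driven by Gaussian signals. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 46, 369--413.

\bibitem{Gu} M. Gubinelli (2004): Controlling rough paths. \emph{J. Funct. Anal.} 216, 86--140.

\bibitem{HJT} Y. Hu, M. Jolis and S. Tindel (2013): On Stratonovich and Skorohod stochastic calculus for Gaussian processes. \emph{Ann. Probab.} 41, 1656--1693.

\bibitem{KR} I. Kruk and F. Russo (2010): Malliavin--Skorohod calculus and Paley--Wiener integral for covariance singular processes. arXiv:1011.6478.

\bibitem{KRT} I. Kruk, F. Russo and C.A. Tudor (2007): Wiener integrals, Malliavin calculus and covariance measure structure. \emph{J. Funct. Anal.} 249, 92--142.

\bibitem{Liu} Y. Liu (2025): Riemann--Skorohod and Stratonovich integrals for Gaussian processes. arXiv:2502.06983.

\bibitem{Nu} D. Nualart (2006): \emph{The Malliavin Calculus and Related Topics.} Second edition, Springer.

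\bibitem{NT} D. Nualart and M.S. Taqqu (2006): Wick--It\^o formula for Gaussian processes. \emph{Stoch. Anal. Appl.} 24, 599--614.

\bibitem{Pi} G. Pisier (2012): Grothendieck's theorem, past and present. \emph{Bull. Amer. Math. Soc.} 49, 237--323.

\bibitem{ST} J. Song and S. Tindel (2021): Skorohod and Stratonovich integrals for controlled processes. arXiv:2102.02693.

\bibitem{SV} T. Sottinen and L. Viitasaari (2014): Stochastic analysis of Gaussian processes via Fredholm representation. arXiv:1410.2230.

\bibitem{To} N. Towghi (2002): Multidimensional extension of L.C. Young's inequality. \emph{J. Inequal. Pure Appl. Math.} 3, Article 22.

\bibitem{Yo} L.C. Young (1936): An inequality of the H\"older type, connected with Stieltjes integration. \emph{Acta Math.} 67, 251--282.

\end{thebibliography}

\end{document}
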